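\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tO}{\widetilde{\Omega}}

\begin{document}

\title[Sharp thresholds for imperfect bonding interfaces]{Sharp thresholds and gradient asymptotics for the conductivity problem with imperfect bonding interfaces}
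\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two inclusions with resistive interfaces are placed at distance $\ve$ in a conducting matrix in $\bR^n$. We classify the blow-up rates of the gradient as $\ve\to0$ for all boundary data. No symmetry is assumed, the relative principal curvatures may be distinct, the bonding parameters may vary, and the conductivities may be finite or infinite. To leading order, the gradient is a combination of at most $n$ singular fields, each with its own threshold for the bonding parameter. If one inclusion has finite conductivity, then in every geometry all such combinations are produced by suitable boundary data. In particular, for an umbilical gap of relative curvature $\mu$ and $n\ge3$, the threshold for blow-up is exactly $2/(n\mu)$, and the upper bound of Dong, Yang, and Zhu for general data is optimal. They had left both questions open.
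\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The electric field in a composite can be much larger in the gap between two inclusions than elsewhere. The basic problem is to find its size in terms of the distance $\ve$ between the inclusions.

For perfectly bonded inclusions, the answer depends on their conductivities $k_1,k_2$. The field stays bounded if these are finite and positive \cite{BV,LV,LN}. For perfect conductors it is in general of order $\ve^{-1/2}$, $|\ve\log\ve|^{-1}$, and $\ve^{-1}$ in dimensions $n=2$, $n=3$, and $n\ge4$ respectively \cite{AKL,BLY1}, and asymptotic formulas are available \cite{KLY,LLY}. For insulators and $n\ge3$, the optimal exponent is given by an eigenvalue problem on $\bS^{n-2}$; this is due to Dong, Li, and Yang \cite{DLY,DLY2}, with the endpoint estimate for general shapes due to Li and Zhao \cite{LZ}. See \cite{DY} for a survey.

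An interface of low conductivity type carries a contact resistance $\gamma$, called the bonding parameter: the potential jumps across it by $\gamma$ times the flux \cite{BM,TR}. Fukushima, Ji, Kang, and Li \cite{FJKL} found that such interfaces remove the blow-up between two perfectly conducting disks in a uniform field along the line of centers. For perfect conductors of general shape, Dong, Yang, and Zhu \cite{DYZ1} proved that the field is bounded when $\gamma$ is small, and showed by an example that it may blow up when $\gamma$ is large. Dong, Li, and Zhao \cite{DLZ} gave an explicit sufficient smallness condition and found the optimal dependence on $\gamma$ as $\gamma\to0$.

Our starting point is the recent paper \cite{DYZ2} of Dong, Yang, and Zhu, which allows finite conductivities. There the gap is umbilical, that is, its height is $\ve+\mu|x'|^2+O(|x'|^{2+\sigma})$. Let $\alpha$ and $\alpha_0$ be the positive roots of
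\begin{equation}\label{eq:umb}
\alpha(\alpha+n-1)=n-2+\frac{2}{\mu\gamma},\qquad \alpha_0(\alpha_0+n-1)=\frac{2}{\mu\gamma}.
\end{equation}
For solutions that are odd in a tangential variable, \cite[Theorem 1.1]{DYZ2} bounds the gradient by $C$, $C|\log\ve|$, or $C\ve^{(\alpha-1)/2}$ according as $\gamma$ is less than, equal to, or greater than $1/\mu$. These rates are attained by two equal balls, and oddness is not needed when $n=2$. For general solutions and $n\ge3$, \cite[Theorem 1.5]{DYZ2} gives the bound $C$ when $\gamma\le2/(n\mu)$ and $C\ve^{(\alpha_0-1)/2}$ otherwise. The authors leave open whether this bound is optimal and whether $2/(n\mu)$ is the true threshold.

We answer both questions affirmatively. The answers follow from an asymptotic formula for the gradient, valid for all boundary data and also for non-umbilical gaps, together with a theorem on the range of its coefficients.

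\subsection{Problem setup and notation}
Let $n\ge2$, $d=n-1$, $\sigma\in(0,1)$, and write $x=(x',x_n)$. Let $\Omega$ and $\cD_1^0,\cD_2^0\Subset\Omega$ be bounded $C^{2,\sigma}$ domains with $\overline{\cD_1^0}\cap\overline{\cD_2^0}=\{0\}$. Near the origin, $\cD_1^0=\{x_n>h_1(x')\}$ and $\cD_2^0=\{x_n<h_2(x')\}$, where $h_i(0)=0$ and $\nabla h_i(0)=0$. We assume that $\nabla^2(h_1-h_2)(0)$ is positive definite. After a rotation,
\[
h_1-h_2=Q+O(|x'|^{2+\sigma}),\qquad Q(x')=\sum_{j=1}^d\mu_jx_j^2,\quad \mu_j>0.
\]
For $0\le\ve\le\ve_0$ set
\[
\cD_1^\ve=\cD_1^0+\tfrac\ve2e_n,\qquad \cD_2^\ve=\cD_2^0-\tfrac\ve2e_n,\qquad \tO^\ve=\Omega\setminus\overline{\cD_1^\ve\cup\cD_2^\ve}.
\]
We assume that $\tO^\ve$ is connected, as it is for convex inclusions. The bonding parameters are positive functions $\gamma_i\in C^{1,\sigma}(\partial\cD_i^0)$. Functions on $\partial\cD_i^\ve$ and on $\partial\cD_i^0$ are identified by translation. The conductivities satisfy $0<k_0\le k_i\le\infty$. Given $\varphi\in C(\partial\Omega)$, we consider
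\begin{equation}\label{eq:main}
\begin{cases}
\Delta u_+=0\ \text{ in }\tO^\ve,\qquad \Delta u_-=0&\text{in }\cD_1^\ve\cup\cD_2^\ve,\\
\partial_\nu u_+=k_i\partial_\nu u_-=-\gamma_i^{-1}(u_+-u_-)&\text{on }\partial\cD_i^\ve,\\
u_+=\varphi&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\nu$ points into the inclusions. If $k_i=\infty$, then $u_-$ is constant in $\cD_i^\ve$, the middle member of the second line is omitted, and $\int_{\partial\cD_i^\ve}\partial_\nu u_+=0$. We write $u_\ve$ for $u_+$, and $\|\varphi\|$ for the maximum norm.

We call a constant \emph{universal} if it depends only on $n$, $\sigma$, $k_0$, $\Omega$, $\cD_i^0$, and $\gamma_i$. Thus it is independent of $\ve$, $\varphi$, $k_1$, and $k_2$. Constants $C$ are universal unless stated otherwise. Fix a small universal $R_0$ such that the graph representations hold for $|x'|\le 2R_0$, and take $\ve_0\le R_0^2/16$. Put
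\[
\rho(x')=(\ve+|x'|^2)^{1/2},\qquad H=\ve+h_1-h_2,\qquad S_i=(1+|\nabla h_i|^2)^{1/2},
\]
so that $C^{-1}\rho^2\le H\le C\rho^2$ and $|\nabla h_i|\le C\rho$. For $z\in\bR^d$ let
\[
\Omega_{z,r}=\{x:\ |x'-z|<r,\ -\tfrac\ve2+h_2(x')<x_n<\tfrac\ve2+h_1(x')\},\qquad \Omega_r=\Omega^\ve_r=\Omega_{0,r}.
\]
The upper and lower faces of the gap are $\Gamma_1$ and $\Gamma_2$. Functions on them are regarded as functions of $x'$. Finally,
\[
\kappa=\frac1{\gamma_1(0)}+\frac1{\gamma_2(0)},\qquad \bar\gamma=\frac2\kappa,\qquad L_\ve v=\dv\big((\ve+Q)\nabla v\big)-\kappa v\quad\text{in }\bR^d.
\]

\subsection{Main results}
Let $q$ be the restriction of $Q$ to $\bS=\bS^{d-1}$, and consider the operator
\[
\cA\phi=q^{-1}\big(-\dv_\bS(q\nabla_\bS\phi)+\kappa\phi\big),
\]
which is self-adjoint in $L^2(\bS,q\,dS)$. (If $d=1$, then $\bS=\{\pm1\}$ and $\cA=\kappa/\mu_1$.) Let $\lambda_0$ be its lowest eigenvalue. For $1\le j\le d$, let $\lambda_j$ be its lowest eigenvalue on functions odd in $y_j$. Let $\phi_0,\dots,\phi_d$ be corresponding normalized eigenfunctions, and define
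\[
\alpha_j=\frac{-d+\sqrt{d^2+4\lambda_j}}2,\qquad P_j(y)=|y|^{\alpha_j}\phi_j(y/|y|).
\]
Then $L_0P_j=0$ away from the origin. Define $\gamma_*$ by
\begin{equation}\label{eq:gstar}
\frac2{\gamma_*}=\max_{\phi\ne0}\frac{\int_\bS q\,(n\phi^2-|\nabla_\bS\phi|^2)}{\int_\bS\phi^2}.
\end{equation}
Lemma \ref{lem:spec} shows that
\begin{equation}\label{eq:signs}
\sgn(1-\alpha_0)=\sgn(\bar\gamma-\gamma_*),\qquad \sgn(1-\alpha_j)=\sgn(\bar\gamma-1/\mu_j)\quad(1\le j\le d),
\end{equation}
and
\begin{equation}\label{eq:gbounds}
\sum_j\mu_j+\frac{\sum_j\mu_j^2}{\sum_j\mu_j}\le\frac2{\gamma_*}\le\sum_j\mu_j+\max_j\mu_j.
\end{equation}
If all $\mu_j$ equal $\mu$, then $\gamma_*=2/(n\mu)$, and $\alpha_0$ and $\alpha_1=\dots=\alpha_d=\alpha$ are given by \eqref{eq:umb} with $\gamma=\bar\gamma$.

The singular fields are indexed by $J=I\cup I_*$, where
\[
I=\{0\le j\le d:\alpha_j<1\},\qquad I_*=\{1\le j\le d:\alpha_j=1\}.
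\]
Note that $0\notin I_*$ even if $\alpha_0=1$. For $\alpha_j\le1$, let $W_j$ be the unique solution of $L_1W_j=0$ in $\bR^d$ such that $W_j-P_j$ is bounded (Lemma \ref{lem:profile}). Set
\begin{align*}
E_j^\ve(y)&=\ve^{\alpha_j/2}W_j(y/\sqrt\ve),&\omega_j(t)&=t^{\alpha_j-1}&&\text{for }j\in I,\\
E_j^\ve(y)&=-y_j\log(\ve+Q(y)),&\omega_j(t)&=|\log t|&&\text{for }j\in I_*.
\end{align*}

\begin{theorem}\label{thm:main}
Let $n\ge2$. There are positive universal constants $C,\tau,\ve_0$ and linear functionals $c_j$ on $C(\partial\Omega)$, $j\in J$, which are independent of $\ve$ and satisfy $|c_j(\varphi)|\le C\|\varphi\|$, with the following properties. Let $0<\ve\le\ve_0$ and
\[
\Lambda(t)=\|\varphi\|+\sum_{j\in J}|c_j(\varphi)|\,\omega_j(t).
\]
\begin{itemize}
\item[(i)] In $\Omega_{R_0/2}$ we have $|\partial_nu_\ve|\le C\|\varphi\|$ and
\begin{equation}\label{eq:asym}
\Big|\nabla_{x'}u_\ve(x)-\sum_{j\in J}c_j(\varphi)\nabla E_j^\ve(x')\Big|\le C\|\varphi\|+C\rho^\tau\Lambda(\rho).
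\end{equation}
\item[(ii)] We have $|\nabla u_\ve|\le C\Lambda(\rho)$ in $\Omega_{R_0/2}$, and
\begin{equation}\label{eq:two}
C^{-1}\Lambda(\sqrt\ve)\le\|\varphi\|+\|\nabla u_\ve\|_{L^\infty(\Omega_{\sqrt\ve})}\le C\Lambda(\sqrt\ve).
\end{equation}
\item[(iii)] If $\nabla\gamma_1(0)=\nabla\gamma_2(0)=0$, then $|c_j(\varphi)|\le C(k_1^{-1}+k_2^{-1})\|\varphi\|$ for $j\in I_*$.
\end{itemize}
\end{theorem}

Thus for each $\varphi$ the gradient either stays bounded or blows up at exactly one of the rates $\omega_j(\sqrt\ve)$. The next theorem shows that these rates occur in every geometry.

\begin{theorem}\label{thm:opt}
Let $\Sigma\subset\partial\Omega$ be nonempty and relatively open. Let $J'=J$ if $\min\{k_1,k_2\}<\infty$, and $J'=I$ otherwise. For every $(t_j)\in\bR^{J'}$ there is $\varphi\in C^\infty(\bR^n)|_{\partial\Omega}$, supported in $\Sigma$, such that $c_j(\varphi)=t_j$ for all $j\in J'$.
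\end{theorem}

Our first corollary settles the questions raised in \cite{DYZ2}.

\begin{corollary}\label{cor:thr}
Let $n\ge3$. Then $\gamma_*<1/\max_j\mu_j$, and
\begin{itemize}
\item when $\bar\gamma\le\gamma_*$, we have $|\nabla u_\ve|\le C\|\varphi\|$ in $\Omega_{R_0/2}$;
\item when $\bar\gamma>\gamma_*$, we have $|\nabla u_\ve|\le C\|\varphi\|(\ve+|x'|^2)^{(\alpha_0-1)/2}$ in $\Omega_{R_0/2}$, and
\[
\lim_{\ve\to0}\ve^{\frac{1-\alpha_0}2}\|\nabla u_\ve\|_{L^\infty(\Omega_{R_0/2})}=|c_0(\varphi)|\,\|\nabla W_0\|_{L^\infty(\bR^d)}.
\]
The limit is positive for all $\varphi$ outside a closed hyperplane of $C(\partial\Omega)$.
\end{itemize}
\end{corollary}

The second extends the trichotomy of \cite[Theorem 1.1]{DYZ2} to non-umbilical gaps, and its optimality to all symmetric configurations.

\begin{corollary}\label{cor:sym}
Let $n\ge2$ and $1\le j\le d$. Suppose that $\Omega$, $\cD_i^0$, and $\gamma_i$ are invariant under $x_j\mapsto-x_j$, and that $\varphi$ is odd in $x_j$. Then in $\Omega_{R_0/2}$,
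\[
|\nabla u_\ve|\le C\|\varphi\|+
\begin{cases}
0&\text{when }\bar\gamma<1/\mu_j,\\
C|c_j(\varphi)|\,|\log(\ve+|x'|^2)|&\text{when }\bar\gamma=1/\mu_j,\\
C|c_j(\varphi)|\,(\ve+|x'|^2)^{(\alpha_j-1)/2}&\text{when }\bar\gamma>1/\mu_j.
\end{cases}
\]
The third rate is attained by some odd $\varphi$. So is the second if $\min\{k_1,k_2\}<\infty$.
\end{corollary}

\begin{remark}
For variable bonding parameters, $n\ge3$, and $\bar\gamma=2/(n\mu)$, the upper bound in \cite[Theorem 8.2]{DYZ2} contains a logarithm. Corollary \ref{cor:thr} removes it. For $n=2$ we have $\alpha_0=\alpha_1$ and $\gamma_*=1/\mu_1$, and Theorems \ref{thm:main} and \ref{thm:opt} show that the rates in \cite[Theorem 1.4]{DYZ2} are attained in every geometry.
\end{remark}

\begin{remark}\label{rem:neutral}
Linear data need not detect the threshold. Take two balls of radius $R$ and conductivity $k>n/(n-2)$, where $n\ge3$, with $\gamma=R(1-1/k)$. These are neutral inclusions \cite{TR,BM}: for a vector $e$, the functions $u_+=e\cdot x$ and $u_-=e\cdot z_i+e\cdot(x-z_i)/k$, where $z_i$ are the centers, solve \eqref{eq:main} with $\varphi=e\cdot x$. So no linear datum causes blow-up. Yet $\gamma>2R/n=\gamma_*$, and generic data do.
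\end{remark}

We do not decide whether $c_j(\varphi)\ne0$ for a prescribed $\varphi$. We also do not track the dependence of the constants on $\gamma_i$, which \cite{DYZ2} does for odd solutions.

\subsection{Novelty, main difficulties, and organization}
The lower bounds in \cite{DYZ1,DYZ2} compare an odd solution with a linear subsolution. This does not reach the even mode $P_0$, and Remark \ref{rem:neutral} shows that linear data may miss it altogether. We work instead with the touching configuration $\ve=0$. There are three new ingredients.

First, the convexity of $\sqrt Q$ implies that the $P_j$ account for all homogeneous solutions of $L_0v=0$ of degree in $(0,1]$. Second, $u_\ve$ differs from $u_0$ by no more than the size of the singular part of $u_0$ at distance $\sqrt\ve$ from the contact point, plus $O(\sqrt\ve)$. This bound improves when leading coefficients vanish, which is why we can treat every datum. Third, a linear relation among the $c_j$ would extend, by unique continuation, to all local solutions of a certain class near the contact point, and we construct local solutions that violate it.

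Several tools are borrowed. The reflection argument in Section \ref{sec:local} goes back to \cite{BLY2}. The affine normalization, the absorption of conormal jumps into a divergence, and the use of the laminate estimate of \cite{Dong} follow \cite{DYZ2}, where the second idea is attributed to Dong and Xu. The resonance behind the logarithm was discovered in \cite{DYZ2}. Vertical averaging is used as in \cite{DLY,DYZ1}, and $\cA$ with $\kappa=0$ is the operator of \cite{DLY2}. Expansions at a tangency point, and for nearly touching boundaries, were studied for the Neumann problem in \cite{Naz,CNS}. Coefficients defined by a touching problem appear for perfect conductors in \cite{LLY,DYZ3}. Lemma \ref{lem:L0} is an elementary case of Kondrat'ev's theory \cite{Kon}, and the first step of Section \ref{sec:opt} is the duality argument of Lax and Malgrange for Runge approximation \cite{Lax,Mal}.

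Section \ref{sec:prelim} rewrites \eqref{eq:main} as an exterior problem and solves it for $\ve\ge0$. Sections \ref{sec:local} and \ref{sec:red} contain the local estimates and the dimensional reduction. Section \ref{sec:touch} treats the touching problem. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Theorem \ref{thm:opt} and the corollaries in Section \ref{sec:opt}. Appendix \ref{sec:app} deals with the spectrum of $\cA$.

\section{Preliminaries}\label{sec:prelim}

We use without comment the classical $W^{1,p}$ and Schauder estimates for Dirichlet, Neumann, and Robin problems; see \cite{GT,Lie}.

Let $\sE$ be the discrete set of those $\alpha>0$ for which $\alpha(\alpha+d)$ is an eigenvalue of $\cA$. Fix a small universal $\beta\in(0,\min\{\sigma,1/4\})$ such that
\begin{equation}\label{eq:sep}
\text{distinct elements of }(\sE\cap[0,2])\cup\{0,1\}\text{ differ by more than }2\beta.
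\end{equation}
Since $\dv((\ve+Q)\nabla\rho^\beta)\le C\beta\rho^\beta$, we may also assume
\begin{equation}\label{eq:super}
L_\ve\rho^\beta\le-\tfrac\kappa2\rho^\beta\quad\text{in }\bR^d\text{ for all }\ve>0.
\end{equation}
One more smallness condition on $\beta$ appears in Lemma \ref{lem:decay}.

We first eliminate the interior potentials. For $\psi\in L^\infty(\partial\cD_i^0)$ and $k_i<\infty$, let $T_i\psi$ be the trace of the harmonic function $w$ in $\cD_i^0$ with
\[
w-k_i\gamma_i\partial_\nu w=\psi\quad\text{on }\partial\cD_i^0.
\]
For $k_i=\infty$, let $T_i\psi$ be the constant $\int\gamma_i^{-1}\psi\big/\int\gamma_i^{-1}$.

\begin{lemma}\label{lem:T}
The operator $T_i$ preserves positivity, $T_i1=1$, and
\begin{equation}\label{eq:T}
[T_i\psi]_{C^{1/2}}\le Ck_i^{-1}\|\psi\|_{L^\infty},\qquad \|\nabla T_i\psi\|_{C^\beta}\le Ck_i^{-1}\|\psi\|_{C^\beta}.
\end{equation}
If $0\le\psi\in C^\beta$ and $\psi\not\equiv0$, then $T_i\psi\ge c(\psi)>0$ for all $k_i\in[k_0,\infty]$.
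\end{lemma}

\begin{proof}
Positivity follows from the maximum principle, so $\|w\|_{L^\infty}\le\|\psi\|_{L^\infty}$. The $W^{1,2n}$ and $C^{1,\beta}$ estimates for the Neumann condition $\partial_\nu w=(k_i\gamma_i)^{-1}(w-\psi)$ give \eqref{eq:T}. By \eqref{eq:T}, uniqueness, and the identity $\int\gamma_i^{-1}(w-\psi)=0$, the map $k_i\mapsto T_i\psi$ is continuous from $[k_0,\infty]$ to $C(\partial\cD_i^0)$. In the last assertion, $\min T_i\psi>0$ for finite $k_i$ by Hopf's lemma, and obviously for $k_i=\infty$. Compactness gives a uniform bound.
\end{proof}

We write $g=(g_1,g_2)$, $\gamma=(\gamma_1,\gamma_2)$, $T=(T_1,T_2)$, and so on, for pairs attached to the two interfaces. Problem \eqref{eq:main} is the case $f=0$, $p=0$ of
\begin{equation}\label{eq:ext}
\begin{cases}
-\Delta u=f&\text{in }\tO^\ve,\\
\cB u:=u+\gamma\partial_\nu u-Tu=p&\text{on the interfaces},\\
u=\varphi&\text{on }\partial\Omega.
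\end{cases}
\end{equation}
Solutions are always bounded, continuous up to $\partial\Omega$, and weak $H^1$ solutions locally up to the interfaces. When $\ve=0$, nothing but boundedness is required at the origin.

The comparison principle for the Robin condition remains valid when $\ve=0$, both in $\tO^0$ and in $\Omega_R$. Indeed, let $u$ be bounded and subharmonic, with $u+\gamma\partial_\nu u\le0$ on the interfaces and $\limsup u\le0$ on the rest of the boundary. For $\delta>0$ put $w=(u-\delta)_+$. Test with $\zeta^2w$, where the cutoff $\zeta$ vanishes for $|x|<t$ and equals $1$ for $|x|>2t$. Since $|\Omega_{2t}|\le Ct^{n+1}$,
\[
\int\zeta^2|\nabla w|^2\le4\int w^2|\nabla\zeta|^2\le C\|u\|_{L^\infty}^2t^{n-1}.
\]
Letting $t\to0$ gives $w=0$.

\begin{lemma}\label{lem:solve}
For $0\le\ve\le\ve_0$, bounded $f$ and $p$, and $\varphi\in C(\partial\Omega)$, problem \eqref{eq:ext} has a unique solution. If $f=0$ and $p=0$, then $|u|\le\|\varphi\|$. For $\ve=0$, the solution, denoted by $\cG(f,p,\varphi)$, satisfies
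\begin{equation}\label{eq:Linf}
\|\cG(f,p,\varphi)\|_{L^\infty}\le C\big(\|f\|_{L^{2n}}+\|p\|_{L^\infty}+\|\varphi\|\big).
\end{equation}
\end{lemma}

\begin{proof}
The Newtonian potential of $f$ has $C^1(\overline\Omega)$ norm at most $C\|f\|_{L^{2n}}$. Subtracting it, we may assume $f=0$.

For bounded $g$, let $\mathcal R(g,\varphi)$ be the harmonic function with $u+\gamma\partial_\nu u=g$ on the interfaces and $u=\varphi$ on $\partial\Omega$. For smooth $\varphi$ it is obtained by minimizing $\int|\nabla u|^2+\int\gamma^{-1}(u-g)^2\,dS$, where truncation at $\pm\max\{\|g\|_{L^\infty},\|\varphi\|\}$ does not increase the energy. For continuous $\varphi$ it is a uniform limit of such solutions.

Let $Z=\mathcal R(0,1)$. Then $0\le Z\le1$, and by connectedness and Hopf's lemma $Z>0$ on the interfaces away from the origin. Lemma \ref{lem:T}, applied to a H\"older minorant of $Z$, gives $TZ\ge c>0$, with $c$ independent of $k_1,k_2$. By comparison, $|\mathcal R(g,0)|\le\|g\|_{L^\infty}(1-Z)$. Hence
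\[
\|T\mathcal R(g,0)\|_{L^\infty}\le(1-c)\|g\|_{L^\infty}.
\]
Thus $g\mapsto T\mathcal R(g,\varphi)+p$ is a contraction of $L^\infty$. Its fixed points correspond to the solutions of \eqref{eq:ext}. When $p=0$, it preserves the ball of radius $\|\varphi\|$. The lemma follows.
\end{proof}

\section{Local estimates}\label{sec:local}

In this section and the next, $0\le\ve\le\ve_0$. A \emph{local solution with data $g$} in a part of the gap is a bounded solution there of
\begin{equation}\label{eq:loc}
\Delta u=0,\qquad u+\gamma_i\partial_\nu u=g_i\quad\text{on }\Gamma_i,\quad i=1,2.
\end{equation}
The first estimate below is a variant of \cite[Theorem 3.1]{DYZ2}. The bound on $\nabla\partial_nu$ will make the dimensional reduction pointwise, and will control the effect of translating the inclusions.

\begin{proposition}\label{prop:local}
Let $0<\theta\le1/2$, $|z|\le R_0$, and $\rho=\rho(z)>0$. Let $u$ be a local solution in $\Omega_{z,\theta\rho}$. At all points of the closed gap with $x'=z$,
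\begin{align}
\rho|\nabla u|&\le C\big(\|u\|_{L^\infty}+\|g\|_{L^\infty}+\rho^{1/2}[g]_{C^{1/2}}\big),\label{eq:loc1}\\
|\partial_nu|+\rho^2|\nabla\partial_nu|&\le C\big(\|u\|_{L^\infty}+\|g\|_{L^\infty}+\rho\|\nabla g\|_{C^\beta}\big).\label{eq:loc2}
\end{align}
The norms are taken over $|x'-z|<\theta\rho$, and $C$ also depends on $\theta$.
\end{proposition}

We use the following consequence of \cite[Theorem 2 and Remark 3]{Dong}. Suppose that $\dv(a\nabla w)=\dv F$ in the unit ball of $\bR^n$, that $a$ is uniformly elliptic, and that $a$ and $F$ are bounded, measurable, and $C^b$ in $y'$ uniformly in $y_n$, where $0<b<1$. Then
\begin{equation}\label{eq:lam}
\|\nabla w\|_{L^\infty(B_{1/2})}\le C\big(\|w\|_{L^2(B_1)}+\|F\|_{L^\infty}+[F]_{C^b_{y'}}\big),
\end{equation}
where $C$ depends only on $n$, $b$, the ellipticity, and $[a]_{C^b_{y'}}$.

\begin{proof}
\textbf{Step 1: The gradient.} Let $N_0$ be the bracket in \eqref{eq:loc1} and $r=\theta\rho$. Change variables by
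\[
x'=z+ry',\qquad x_n=-\tfrac\ve2+h_2(x')+\frac{y_n}\rho H(x'),\qquad |y'|<1,\quad 0<y_n<\rho.
\]
The matrix $M=r^{-1}\partial x/\partial y$ is triangular with diagonal $(1,\dots,1,H/(\rho r))$, and $|M|+|M^{-1}|+|\nabla_{y'}M|\le C$. The function $w(y)=u(x)$ solves $\dv(a\nabla w)=0$ with $a=(\det M)M^{-1}M^{-T}$. Its outward conormal derivative on the image of $\Gamma_i$ is $rf_i(y')$, where $f_i=S_i\gamma_i^{-1}(g_i-u)|_{\Gamma_i}$.

Extend $w$ by successive even reflections across the planes $y_n=m\rho$, $m\in\mathbb Z$. Reflect $a^{jn}$ and $a^{nj}$, $j<n$, oddly and the other coefficients evenly. The extended coefficients are uniformly Lipschitz in $y'$. In $\{|y'|<1,\ |y_n|<1\}$ we obtain
\[
-\dv(a\nabla w)=\partial_nF,\qquad F(y)=2r\sum_{m:\,-1<m\rho<y_n}f_{i(m)}(y'),
\]
where $i(m)=1$ for odd $m$ and $i(m)=2$ for even $m$. The sum has at most $C/\rho$ terms, so $|F|\le CN_0$. The De Giorgi--Nash--Moser estimate bounds the $C^b$ norm of $w$ on a smaller cylinder by $CN_0$, for some $b\in(0,1/2]$. Hence $[F]_{C^b_{y'}}\le CN_0$ there. Now \eqref{eq:lam} gives \eqref{eq:loc1}.

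\textbf{Step 2: The vertical derivative.} Let $N$ be the bracket in \eqref{eq:loc2}. Step 1, applied at nearby points with a smaller $\theta$, gives $|\nabla u|\le CN/\rho$ in $\Omega_{z,r/2}$. The boundary condition reads
\begin{equation}\label{eq:dn}
\partial_nu=\nabla h_i\cdot\nabla_{x'}u+(-1)^{i+1}S_i\gamma_i^{-1}(g_i-u)\quad\text{on }\Gamma_i.
\end{equation}
Thus $|\partial_nu|\le CN$ on the two faces of $\Omega_{z,r/2}$. In this region $|x_n|\le C_0\rho^2$, so the harmonic function
\[
CN+CN\rho^{-3}\big(|x'-z|^2+d(C_0^2\rho^4-x_n^2)\big)
\]
dominates $|\partial_nu|$ on the whole boundary. The maximum principle gives $|\partial_nu|\le CN$ at $x'=z$. Applied at nearby points, the argument gives the same bound in $\Omega_{z,r/4}$.

\textbf{Step 3: The gradient of the vertical derivative.} Let $x_0'=z$ and $\delta=c\theta\rho^2$, with $c$ so small that $B_\delta(x_0)$ meets at most one face and $\delta<r/4$. In the part of the gap inside this ball, $|u-u(x_0)|\le C\delta N/\rho$. The scaled Schauder estimate for $u-u(x_0)$ gives
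\[
|\nabla u|+\delta|\nabla^2u|+\delta^{1+\beta}[\nabla^2u]_{C^\beta}\le CN/\rho
\]
inside $B_{\delta/2}(x_0)$. The same scaled $C^{1,\beta}$ norm of $\nabla h_i$ is at most $C\rho$. So the right-hand side of \eqref{eq:dn} has scaled $C^{1,\beta}$ norm at most $CN$. The $C^{1,\beta}$ estimate for the Dirichlet problem, applied to the harmonic function $\partial_nu$, and Step 2 yield $\delta|\nabla\partial_nu(x_0)|\le CN$.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $0<b\le2\beta$ and $R\le R_0$. If a local solution $w$ in $\Omega_R$ with data $g$ satisfies $|w|\le K$ and $|g|\le K(|x'|/R)^b$, then $|w|\le2K(\rho/R)^b$ in $\Omega_R$.
\end{lemma}

\begin{proof}
Let $\Phi=\rho^b-db\,\rho^{b-2}x_n^2$. Since $\Delta\rho^b\le db\rho^{b-2}$ and $|x_n|\le C\rho^2$,
\[
\Delta\Phi\le db\rho^{b-2}(-1+C\rho^2),\qquad |\Phi-\rho^b|\le Cb\rho^{b+2},\qquad |\partial_\nu\Phi|\le Cb\rho^b\ \text{ on }\Gamma_i.
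\]
For $R_0$ and $\beta$ small, $\Phi$ is superharmonic, $\rho^b/2\le\Phi\le\rho^b$, and $\Phi+\gamma\partial_\nu\Phi\ge\rho^b/2$. Compare $\pm w$ with $2KR^{-b}\Phi$.
\end{proof}

Given a local solution $u$ in $\Omega_R$, let $\ell$ be the affine function of $x_n$ such that $\ell+\gamma_i\partial_\nu\ell=g_i$ at $x'=0$ on both faces. Its slope is
\[
\frac{g_1(0)-g_2(0)}{\ve+\gamma_1(0)+\gamma_2(0)},
\]
and both of its coefficients are bounded by $C|g(0)|$. We call $w=u-\ell$ the \emph{normalization} of $u$. It is a local solution with data $\hat g=g-\ell-\gamma\partial_\nu\ell$, and $\hat g(0)=0$. If $g\in C^{1,\beta}$, then $\|\hat g\|_{C^{1,\beta}}\le C\|g\|_{C^{1,\beta}}$, and we put
\begin{equation}\label{eq:xi}
\xi=\frac{\nabla\hat g_1(0)}{\gamma_1(0)}+\frac{\nabla\hat g_2(0)}{\gamma_2(0)}\in\bR^d.
\end{equation}
Note that $\nabla\hat g(0)=\nabla g(0)$ if $\nabla\gamma(0)=0$.

\begin{lemma}\label{lem:reg}
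Let $R\le R_0$ and $\ve\le R^2/16$.
\begin{itemize}
\item[(i)] Let $w$ be the normalization of a local solution $u$ in $\Omega_R$. Then
\[
|w|+\rho|\nabla w|\le C_R\big(\|u\|_{L^\infty}+\|g\|_{C^{1/2}}\big)\rho^{2\beta}\quad\text{in }\Omega_{R/2}.
\]
\item[(ii)] Let $u$ solve \eqref{eq:ext} with $f=0$ in $\Omega_R$, and let $g=Tu+p$. Then
\[
\|u\|_{C^{2\beta}(\partial\cD_i^\ve)}+\|g\|_{C^{1,\beta}}\le C_R\big(\|u\|_{L^\infty}+\|f\|_{L^{2n}}+\|p\|_{C^{1,\beta}}\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{lem:decay} with $b=2\beta$ and \eqref{eq:loc1}. In (ii), the first bound in \eqref{eq:T} controls $\|g\|_{C^{1/2}}$, so (i) applies. The integral of $|x'|^{2\beta-1}$ over a segment of length $t$ is at most $Ct^{2\beta}$, and for $\ve=0$ the traces are continuous at the origin by (i). This bounds the traces of $u$ in $C^{2\beta}$ for $|x'|<R/2$. Elsewhere we use local $W^{1,2n}$ estimates. The second bound in \eqref{eq:T} completes the proof.
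\end{proof}

\section{A dimensional reduction argument}\label{sec:red}

For a function $w$ in the gap and $y\in\bR^d$, its vertical average is
\[
\bar w(y)=\int_0^1w\big(y,-\tfrac\ve2+h_2(y)+tH(y)\big)\,dt.
\]
From now on $B_R$ denotes a ball in $\bR^d$.

\begin{lemma}\label{lem:red}
Let $w$ be a normalized local solution in $\Omega_R$ with data $\hat g\in C^{1,\beta}$. Let $\rho=\rho(y)>0$, $0<\theta\le1/2$, $|y|+\theta\rho\le R$, and
\[
N=\|w\|_{L^\infty(\Omega_{y,\theta\rho})}+\rho\|\hat g\|_{C^{1,\beta}}.
\]
Then at $x'=y$, with $C$ depending also on $\theta$,
\begin{gather}
|w-\bar w|\le C\rho^2N,\qquad |\nabla_{x'}w-\nabla\bar w|\le CN,\label{eq:avg}\\
|L_\ve\bar w+\xi\cdot y|\le C\rho^\beta N.\label{eq:red}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating the average, we get
\begin{equation}\label{eq:flux}
H\nabla\bar w=\int\nabla_{x'}w\,dx_n+F,\qquad F=H\int_0^1\partial_nw\,(\nabla h_2+t\nabla H)\,dt,
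\end{equation}
where the first integral is across the gap. Proposition \ref{prop:local} gives $|F|\le C\rho^3N$, $|\nabla F|\le C\rho N$, $|\nabla\bar w|\le CN/\rho$, and \eqref{eq:avg}. Since $w$ is harmonic,
\[
\dv\int\nabla_{x'}w\,dx_n=-\sum_{i=1}^2S_i\,\partial_\nu w|_{\Gamma_i}=\sum_{i=1}^2\frac{S_i}{\gamma_i}\big(w|_{\Gamma_i}-\hat g_i\big).
\]
Here $S_i/\gamma_i=1/\gamma_i(0)+O(\rho)$ and $\hat g_i=\nabla\hat g_i(0)\cdot y+O(\rho^\beta N)$. Therefore
\[
\dv(H\nabla\bar w)=\kappa\bar w-\xi\cdot y+O(\rho^\beta N).
\]
Finally,
\[
\dv\big((\ve+Q)\nabla\bar w\big)=\frac{\ve+Q}H\dv(H\nabla\bar w)+\Big(\nabla Q-\frac{\ve+Q}H\nabla H\Big)\cdot\nabla\bar w.
\]
Since $(\ve+Q)/H=1+O(\rho^\sigma)$ and $\nabla H=\nabla Q+O(\rho^{1+\sigma})$, \eqref{eq:red} follows.
\end{proof}

The linear term in \eqref{eq:red} can be removed explicitly. For all $\ve\ge0$, direct computation and \eqref{eq:signs} give
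\[
L_\ve y_j=(2\mu_j-\kappa)y_j,\qquad L_\ve E_j^\ve=-m_jy_j\quad(j\in I_*),\qquad m_j:=4\mu_j+2\sum_{i=1}^d\mu_i.
\]
Hence
\begin{equation}\label{eq:Pi}
\Pi_\xi^\ve=\sum_{j\in I_*}\frac{\xi_j}{m_j}E_j^\ve+\sum_{1\le j\le d,\ j\notin I_*}\frac{\xi_j}{\kappa-2\mu_j}\,y_j
\end{equation}
satisfies $L_\ve\Pi_\xi^\ve=-\xi\cdot y$. Moreover,
\begin{equation}\label{eq:Pidiff}
|\Pi_\xi^\ve-\Pi_\xi^0|\le C|\xi||y|\log(1+\ve/Q)\le C|\xi|\sqrt\ve.
\end{equation}

\begin{lemma}\label{lem:profile}
If $\alpha_j\le1$, there is a unique solution $W_j$ of $L_1W_j=0$ in $\bR^d$ with $W_j-P_j$ bounded. It has the same parities as $P_j$. The function $W_j^\ve=\ve^{\alpha_j/2}W_j(\cdot/\sqrt\ve)$ satisfies
\[
L_\ve W_j^\ve=0,\qquad |W_j^\ve-P_j|\le C\ve^{\alpha_j/2},\qquad |\nabla W_j^\ve|\le C\rho^{\alpha_j-1}.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, zero near the origin, and equal to $1$ outside $B_1$. The function $f=L_1(\chi P_j)$ equals $\Delta P_j$ outside $B_1$, so it is bounded. The solutions of $L_1v=-f$ in $B_R$ with zero boundary values satisfy $|v|\le\|f\|_{L^\infty}/\kappa$. A subsequence converges as $R\to\infty$, and we take $W_j=\chi P_j+v$. A bounded entire solution of $L_1v=0$ vanishes, by comparison with small multiples of the supersolution in \eqref{eq:super}. This gives uniqueness, and hence the parities. The bounds follow from scaling and the interior gradient estimate on $B_{\rho(y)/2}(y)$.
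\end{proof}

\begin{lemma}\label{lem:L0}
Let $b\in(0,1+\beta]\setminus\sE$. Suppose that $v\in C^2(B_R\setminus\{0\})$, $|v|\le K$, and $|L_0v|\le K|y|^b$. Then there are numbers $a_j$ with $|a_j|\le CK$ such that
\[
\Big|v-\sum_{\alpha_j<b}a_jP_j\Big|\le CK|y|^b\quad\text{in }B_R\setminus\{0\},
\]
where $C$ also depends on $b$ and $R$.
\end{lemma}

\begin{proof}
Since $L_0$ commutes with dilations, we may take $R=2$. With $t=\log|y|$,
\[
q^{-1}L_0v=v_{tt}+dv_t-\cA v.
\]
For $\alpha_j<b$, the coefficient $v_j(t)$ of $\phi_j$ solves $v_j''+dv_j'-\lambda_jv_j=f_j$ with $|f_j|\le CKe^{bt}$. A particular solution is
\[
\frac1{2\alpha_j+d}\int_{-\infty}^t\big(e^{\alpha_j(t-s)}-e^{-(d+\alpha_j)(t-s)}\big)f_j(s)\,ds=O(Ke^{bt}).
\]
As $v_j$ is bounded, it differs from this function by $a_je^{\alpha_jt}$, with $|a_j|\le CK$.

Let $m(t)$ be the $L^2(\bS,q\,dS)$ norm of the part of $v$ orthogonal to these $\phi_j$. By Lemma \ref{lem:spec}(i) and \eqref{eq:sep}, $\cA\ge\lambda^+>b(b+d)$ on that subspace. Hence, wherever $m>0$,
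\[
m''+dm'-\lambda^+m\ge-CKe^{bt}.
\]
For large $C'$ and any $\delta>0$, the function $m-C'Ke^{bt}-\delta e^{-dt}$ is negative at $t=0$ and near $-\infty$, and it has no positive interior maximum. Thus $m\le C'Ke^{bt}$ for $t\le0$. The local boundedness estimate on dyadic annuli turns these $L^2$ bounds into the pointwise bound for $|y|\le1/2$. For $|y|>1/2$ the bound is trivial.
\end{proof}

\section{The touching problem}\label{sec:touch}

In this section $\ve=0$, $r=|x'|$, and local solutions have $C^{1,\beta}$ data. Constants may depend on the radius of the region.

Let $w$ be a normalized local solution in $\Omega_R$ with $\|\hat g\|_{C^{1,\beta}}\le K$ and $|w|\le Kr^a$, where $0\le a<1$. By Lemma \ref{lem:red}, $|L_0(\bar w-\Pi^0_\xi)|\le CKr^{a+\beta}$ in $B_{R/2}$. For $b\in(a,a+\beta]\setminus\sE$, Lemma \ref{lem:L0} and \eqref{eq:avg} then give
\begin{equation}\label{eq:step}
\Big|w-\Pi_\xi^0-\sum_{a\le\alpha_j<b}a_jP_j\Big|\le CKr^b\quad\text{in }\Omega_R,\qquad |a_j|\le CK.
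\end{equation}
Terms with $\alpha_j<a$ are absent because $w=O(r^a)$. If $b<1$, then $\Pi_\xi^0$ can be absorbed into the error.

Let $\eta_1<\dots<\eta_m$ be the distinct values of $\alpha_j$, $j\in I$, and let $\eta_{m+1}=1$. We say that $w$ has \emph{level $l$} if $w=O(r^{\eta_l-\beta/2})$. By \eqref{eq:sep}, finitely many applications of \eqref{eq:step} prove the following statements.
\begin{itemize}
\item[(a)] Every normalized local solution has level $1$.
\item[(b)] If $w$ has level $l\le m$, then $w=\sum_{\alpha_j=\eta_l}a_jP_j+O(r^{\eta_l+\beta/2})$. These $a_j$ all vanish if and only if $w$ has level $l+1$.
\item[(c)] If $w$ has level $m+1$, then $w=\Pi_\xi^0+\sum_{\alpha_j=1}a_jP_j+O(r^{1+\beta/2})$.
\end{itemize}
In each case, the coefficients and the constant in the conclusion are at most $C$ times the sum of $\|\hat g\|_{C^{1,\beta}}$ and the constant in the hypothesis.

To continue past a nonzero term in (b), we need exact solutions with prescribed leading terms.

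\begin{lemma}\label{lem:U}
There are a universal $s_0\in(0,R_0)$ and local solutions $U_j$, $j\in I$, in $\Omega_{s_0}$ with zero data such that
\[
|U_j-P_j|\le Cr^{\alpha_j+\beta/2}.
\]
They can be chosen to have the parity of $P_j$ under each reflection of a tangential coordinate that preserves $h_1,h_2,\gamma_1,\gamma_2$.
\end{lemma}

\begin{proof}
Assume $I\ne\emptyset$. For $s>0$, let $X_l$ be the space of local solutions in $\Omega_s$ with zero data and level $l$. By (b), the coefficient map $X_l\to\bR^{\{j:\alpha_j=\eta_l\}}$ has kernel $X_{l+1}$. All these maps are therefore onto, provided that
\begin{equation}\label{eq:dim}
\dim X_1/X_{m+1}\ge|I|.
\end{equation}
This gives the $U_j$, and averaging over the reflections gives the parities. It remains to prove \eqref{eq:dim} for some $s$.

For $\theta\in\bR^I$, let $\Phi_\theta=\chi\sum_{j\in I}\theta_jP_j$, with $\chi$ as in the proof of Lemma \ref{lem:profile}. Let $w^{s,\theta}$ minimize
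\[
\int_{\Omega_s}|\nabla w|^2+\sum_i\int_{\Gamma_i\cap\{r<s\}}\gamma_i^{-1}w^2
\]
subject to $w=\Phi_\theta(x'/s)$ on $\{r=s\}$. It is linear in $\theta$. By truncation, and by using $\Phi_\theta(x'/s)$ as a competitor,
\begin{equation}\label{eq:en}
|w^{s,\theta}|\le C|\theta|,\qquad \int_{\Omega_s}|\nabla w^{s,\theta}|^2\le Cs^d|\theta|^2.
\end{equation}
By (a), $w^{s,\theta}\in X_1$. Suppose that \eqref{eq:dim} fails for all small $s$. Then there are unit vectors $\theta(s)$ such that $w_s=w^{s,\theta(s)}\in X_{m+1}$. With $b=1-\beta/2$, this means that
\[
K_s=\sup_{\Omega_s}\,(s/r)^b|w_s|<\infty.
\]

Let $v_s(y)=\bar w_s(sy)$. Lemma \ref{lem:red} gives $|L_0v_s|\le Cs^\beta K_s|y|^b$ in $B_{1/2}$, with $C$ independent of $s$. Apply Lemma \ref{lem:L0}. Its coefficients vanish since $v_s=O(|y|^b)$, so $|v_s|\le C(1+s^\beta K_s)|y|^b$ in $B_{1/2}$. By \eqref{eq:avg} and \eqref{eq:en}, $K_s\le C+Cs^\beta K_s$. Hence $K_s\le C$ for small $s$.

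By \eqref{eq:flux} and the Cauchy--Schwarz inequality, $H|\nabla\bar w_s|^2\le C\int|\nabla w_s|^2dx_n$. So \eqref{eq:en} gives $\int_{B_1}|y|^2|\nabla v_s|^2\le C$. Along a sequence $s\to0$, we have $\theta(s)\to\theta$ with $|\theta|=1$, and $v_s\rightharpoonup v$ in $H^1(B_1\setminus\overline{B_\delta})$ for every $\delta>0$. The limit satisfies $|v|\le C|y|^b$ and has trace $\sum\theta_j\phi_j$ on $\partial B_1$. By Lemma \ref{lem:red}, $L_0v_s\to0$ locally uniformly in $B_1\setminus\{0\}$, so $L_0v=0$ there. The coefficient of $\phi_j$ in the bounded solution $v$ must then be $\theta_j|y|^{\alpha_j}$. Since $\alpha_j<b$ for $j\in I$, this forces $\theta=0$, a contradiction.
\end{proof}

We fix the $U_j$ once and for all. They do not depend on $k_1,k_2$.

\begin{proposition}\label{prop:exp}
Let $u$ be a local solution in $\Omega_R$, $R\le s_0$, let $w$ be its normalization, and let $K=\|u\|_{L^\infty}+\|g\|_{C^{1,\beta}}$. There are unique numbers $a_j$, indexed by the $j$ with $\alpha_j\le1$, such that
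\begin{equation}\label{eq:exp}
w=\sum_{j\in I}a_jU_j+\sum_{\alpha_j=1}a_jP_j+\Pi_\xi^0+O(r^{1+\beta/2}).
\end{equation}
The $a_j$ and the constant in the error term are bounded by $C_RK$.
\end{proposition}

\begin{proof}
By (a), $w$ has level $1$. Suppose that $w-\sum_{\alpha_j<\eta_l}a_jU_j$ has level $l\le m$. Take its coefficients $a_j$ from (b) and subtract $\sum_{\alpha_j=\eta_l}a_jU_j$. The result has the same data, and it has level $l+1$ by (b). After $m$ steps, apply (c). For uniqueness, consider the smallest exponent occurring in the difference of two expansions, and use the linear independence of the $\phi_j$.
\end{proof}

We define
\begin{equation}\label{eq:c}
c_j[u]=a_j\quad(j\in I),\qquad c_j[u]=\xi_j/m_j\quad(j\in I_*).
\end{equation}
These numbers are linear in $u$ and depend only on $u$ near the origin. If $f=0$ in $\Omega_R$, then Lemmas \ref{lem:solve} and \ref{lem:reg} give
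\begin{equation}\label{eq:cbound}
\big|c_j[\cG(f,p,\varphi)]\big|\le C_R\big(\|f\|_{L^{2n}}+\|p\|_{C^{1,\beta}}+\|\varphi\|\big).
\end{equation}
The functionals of Theorem \ref{thm:main} are
\[
c_j(\varphi)=c_j[u_0],\qquad u_0=\cG(0,0,\varphi).
\]

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We may assume $\|\varphi\|=1$. For $\ve\ge0$, let $g^\ve=Tu_\ve$, let $w_\ve=u_\ve-\ell_\ve$ be the normalization of $u_\ve$, and let $\xi^\ve$ be given by \eqref{eq:xi}. By Lemmas \ref{lem:solve} and \ref{lem:reg},
\begin{equation}\label{eq:unif}
|u_\ve|\le1,\qquad \|u_\ve\|_{C^{2\beta}(\partial\cD_i^\ve)}+\|g^\ve\|_{C^{1,\beta}}\le C.
\end{equation}
The bound $|\partial_nu_\ve|\le C$ follows from \eqref{eq:loc2}. Part (iii) follows from \eqref{eq:T}, \eqref{eq:xi}, and \eqref{eq:c}.

Put $\omega(t)=t\Lambda(t)$. Since $R_0$ is small and $\alpha_j>2\beta$, on $(0,2R_0]$
\begin{equation}\label{eq:mono}
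t^{-1}\omega(t)\text{ is nonincreasing},\quad t^{-\beta}\omega(t)\text{ is nondecreasing},\quad t\le\omega(t)\le Ct^\beta.
\end{equation}
With the coefficients $a_j$ of $u_0$ from \eqref{eq:exp}, and with $W_j^0=P_j$, set
\[
V^\ve=\sum_{\alpha_j\le1}a_jW_j^\ve+\Pi^\ve_{\xi^0}.
\]
Lemma \ref{lem:U} and Proposition \ref{prop:exp} give
\begin{equation}\label{eq:w0}
|w_0|\le C\omega(|x'|),\qquad |w_0-V^0|\le C|x'|^{\beta/2}\omega(|x'|)\quad\text{in }\Omega^0_{R_0}.
\end{equation}
Lemma \ref{lem:profile} and \eqref{eq:Pidiff} give
\begin{equation}\label{eq:V}
L_\ve V^\ve=-\xi^0\cdot y,\qquad |V^\ve-V^0|\le C\omega(\sqrt\ve).
\end{equation}
The main step is the following comparison.

\begin{proposition}\label{prop:stab}
For $0<\ve\le\ve_0$, with $\ve_0$ small and universal,
\[
\|\bar w_\ve-\bar w_0\|_{L^\infty(B_{R_0})}\le C\omega(\sqrt\ve),\qquad |\xi^\ve-\xi^0|\le C\ve^{\beta^2/4}.
\]
\end{proposition}

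\begin{proof}
\textbf{Step 1: Transfer to the touching domain.} Let $\Gamma_i'$ be the part of $\partial\cD_i^0$ left after removing the graph over $B_{R_0/2}$. The compact sets $\Gamma_1'$ and $\Gamma_2'$ are disjoint. Choose $\vartheta\in C_c^\infty(\Omega)$ with $|\vartheta|\le1$, $\vartheta=1$ near $\Gamma_1'$, and $\vartheta=-1$ near $\Gamma_2'$. Put
\[
X(x)=x+\tfrac\ve2\vartheta(x)e_n.
\]
For small $\ve$, $X$ maps $\tO^0$ into $\tO^\ve$. Indeed, it maps $\Omega^0_{R_0}$ into $\Omega^\ve_{R_0}$ because $|\vartheta|\le1$, and near $\Gamma_i'$ it is the translation that moves $\cD_i^0$ to $\cD_i^\ve$. Fix an open set $\Omega'\Subset\Omega$ containing the support of $\vartheta$ and the closures of $\cD_1^0$, $\cD_2^0$, and $\Omega^0_{R_0}$. Define the finite quantity
\[
D=\ve\Big(1+\sup_{\tO^\ve\cap\Omega'}\big(|\partial_nu_\ve|+|\nabla\partial_nu_\ve|\big)\Big).
\]

Let $\tilde u=u_\ve\circ X$. Then $\tilde u=\varphi$ on $\partial\Omega$, and
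\[
\Delta\tilde u=\ve\nabla\vartheta\cdot\nabla\partial_nu_\ve+\tfrac{\ve^2}4|\nabla\vartheta|^2\partial_n^2u_\ve+\tfrac\ve2\Delta\vartheta\,\partial_nu_\ve,
\]
with the derivatives of $u_\ve$ evaluated at $X(x)$. So $|\Delta\tilde u|\le CD$. For $x\in\partial\cD_i^0$, let $x^*$ be its translate on $\partial\cD_i^\ve$. Either $X(x)=x^*$, or these two points are joined in the closed gap by a vertical segment of length at most $\ve$. Hence
\[
|\tilde u(x)-u_\ve(x^*)|+|\nabla\tilde u(x)-\nabla u_\ve(x^*)|\le CD.
\]
Since $T$ has norm one on $L^\infty$ and $\cB u_\ve=0$, it follows that $|\cB\tilde u|\le CD$. Now \eqref{eq:Linf} gives
\begin{equation}\label{eq:gD}
\|\tilde u-u_0\|_{L^\infty}+\|g^\ve-g^0\|_{L^\infty}\le CD.
\end{equation}
In particular, the coefficients of $\ell_\ve$ and $\ell_0$ differ by at most $CD$. Thus
\begin{equation}\label{eq:wD}
|w_\ve(x)-w_0(\hat x)|\le CD
\end{equation}
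whenever $x\in\Omega^\ve_{R_0}$, $\hat x\in\Omega^0_{R_0}$, $x'=\hat x'$, and $|x_n-\hat x_n|\le\ve$. This applies to the points with the same parameter $t$ in the two vertical averages.

\textbf{Step 2: The estimate $D\le C\omega(\sqrt\ve)$.} Let $M(t)=t+\sup_{\Omega_t^\ve}|w_\ve|$. By \eqref{eq:w0} and \eqref{eq:wD},
\begin{equation}\label{eq:M}
M(t)\le C\omega(t)+CD,\qquad 0<t\le R_0.
\end{equation}
Apply \eqref{eq:loc2} to $w_\ve$ in $\Omega_{R_0/2}$, noting that $\nabla\partial_n\ell_\ve=0$. Elsewhere use Schauder estimates and \eqref{eq:unif}. We obtain
\begin{equation}\label{eq:DM}
D\le C\sup_{\sqrt\ve\le t\le R_0}\ve t^{-2}M(t).
\end{equation}
Let $\Theta\ge1$ and suppose that $R=\Theta\sqrt\ve\le R_0$. For $\sqrt\ve\le t\le R$, Lemma \ref{lem:decay} gives $M(t)\le C(t/R)^\beta M(R)$. Hence by \eqref{eq:M} and \eqref{eq:mono},
\[
\ve t^{-2}M(t)\le C\Theta^{-\beta}M(R)\le C\Theta\,\omega(\sqrt\ve)+C\Theta^{-\beta}D.
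\]
For $R\le t\le R_0$, the same two estimates give
\[
\ve t^{-2}M(t)\le C\omega(\sqrt\ve)+C\Theta^{-2}D.
\]
The constants do not depend on $\Theta$. Fix $\Theta$ so large that the terms with $D$ are absorbed in \eqref{eq:DM}, and then take $\ve_0\le(R_0/\Theta)^2$. This proves $D\le C\omega(\sqrt\ve)$.

The first assertion now follows from \eqref{eq:wD}. Also $D\le C\ve^{\beta/2}$. Interpolating between \eqref{eq:gD} and \eqref{eq:unif}, we get $\|g^\ve-g^0\|_{C^1}\le CD^{\beta/(1+\beta)}\le C\ve^{\beta^2/4}$, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
\textbf{Step 1: The asymptotic formula.} Where $\rho$ exceeds a fixed constant, \eqref{eq:asym} follows from \eqref{eq:loc1} and \eqref{eq:unif}. So we consider only points where $\rho$ is small. Let $z=\bar w_\ve-V^\ve$ and $\eta=\beta^2/2$. By \eqref{eq:M} and Step 2 above, the quantity $N$ of Lemma \ref{lem:red} for $w_\ve$ is at most $C\omega(\rho)$. Thus \eqref{eq:red}, \eqref{eq:w0}, \eqref{eq:V}, and Proposition \ref{prop:stab} give
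\begin{equation}\label{eq:z}
|L_\ve z|\le C\rho^\eta\omega(\rho),\qquad |z|\le C\rho^\eta\omega(\rho)+C\omega(\sqrt\ve)\quad\text{in }B_{R_0/2}.
\end{equation}
Fix $y_0$ with $\rho_0=\rho(y_0)$ small, and let $R=\rho_0^{1-\eta/2}\ge\rho_0$. By \eqref{eq:mono}, we have $|L_\ve z|\le CR^\eta\omega(R)(\rho/R)^\beta$ in $B_R$. The maximum principle and \eqref{eq:super} yield
\[
|z|\le C\big(R^\eta\omega(R)+\omega(\sqrt\ve)\big)(\rho/R)^\beta\quad\text{in }B_R.
\]
Again by \eqref{eq:mono}, $\omega(\sqrt\ve)\le\omega(\rho_0)$ and $R^\eta\omega(R)\le R^{1+\eta}\rho_0^{-1}\omega(\rho_0)\le\omega(\rho_0)$. Therefore
\[
|z(y_0)|\le C\rho_0^\tau\omega(\rho_0),\qquad \tau=\beta\eta/2.
\]
The interior gradient estimate on $B_{\rho(y)/2}(y)$ and \eqref{eq:z} now give $|\nabla z|\le C\rho^\tau\Lambda(\rho)$. By \eqref{eq:avg}, $|\nabla_{x'}u_\ve-\nabla\bar w_\ve|\le C\rho\Lambda(\rho)$. By \eqref{eq:Pi}, \eqref{eq:c}, and Lemma \ref{lem:profile},
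\[
\Big|\nabla V^\ve-\sum_{j\in J}c_j(\varphi)\nabla E_j^\ve\Big|\le C.
\]
These three bounds prove \eqref{eq:asym}. Since $|\nabla E_j^\ve|\le C\omega_j(\rho)$, the upper bounds in (ii) follow.

\textbf{Step 2: The lower bound.} Let $Y_j=W_j$ for $j\in I$ and $Y_j=2y_j$ for $j\in I_*$. For $|y|<1$,
\[
\nabla E_j^\ve(\sqrt\ve y)=\omega_j(\sqrt\ve)\nabla Y_j(y)+O(1).
\]
The $Y_j$ are nonzero real analytic solutions of $L_1Y=0$. As $\kappa>0$, none of them is constant in $B_1$. They have distinct parities (see Appendix \ref{sec:app}), so their gradients are linearly independent in $L^\infty(B_1)$. By the equivalence of norms in finite dimensions and \eqref{eq:asym},
\[
\|\nabla u_\ve\|_{L^\infty(\Omega_{\sqrt\ve})}\ge C^{-1}\sum_{j\in J}|c_j(\varphi)|\omega_j(\sqrt\ve)-C-C\ve^{\tau/2}\Lambda(\sqrt\ve).
\]
For small $\ve_0$ this gives the first inequality in \eqref{eq:two}.
\end{proof}

\section{Optimality}\label{sec:opt}

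\begin{proof}[Proof of Theorem \ref{thm:opt}]
Throughout, $\ve=0$. Suppose that $c=\sum_{j\in J'}\theta_jc_j$ vanishes on all smooth $\varphi$ supported in $\Sigma$. It suffices to show that $\theta=0$.

\textbf{Step 1.} \emph{If $f$ is bounded and vanishes near the origin, then $c[\cG(f,0,0)]=0$.}

Take a small open ball $B\subset\bR^n$ centered on $\Sigma$, whose closure misses the closed inclusions and $\partial\Omega\setminus\Sigma$. The set $O=\tO^0\cup B$ is open and connected, and $0\notin O$. By \eqref{eq:cbound},
\[
\Psi(f)=c[\cG(f|_{\tO^0},0,0)],\qquad f\in C_c^\infty(O),
\]
defines a distribution in $O$. A function $\zeta\in C_c^\infty(O)$ vanishes near the interfaces. Hence $c[\zeta]=0$ and
\[
\zeta=\cG(-\Delta\zeta,0,0)+\cG(0,0,\zeta|_{\partial\Omega})\quad\text{in }\tO^0.
\]
Since $\zeta|_{\partial\Omega}$ is supported in $\Sigma$, we get $\Psi(\Delta\zeta)=0$. By Weyl's lemma, $\Psi$ is a harmonic function in $O$. It vanishes in $B\setminus\overline\Omega$, and hence everywhere. The claim follows from \eqref{eq:cbound} by approximating $f$ in $L^{2n}$ by functions in $C_c^\infty(\tO^0)$ that vanish in a fixed neighborhood of the origin.

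\textbf{Step 2.} \emph{If in addition $p\in C^{1,\beta}$ vanishes near the origin, then $c[\cG(f,p,0)]=0$.}

Away from the origin the interfaces are disjoint $C^{2,\sigma}$ hypersurfaces. By the standard extension of Cauchy data, there is $\zeta\in C^{2,\beta}$, vanishing near the origin and near $\partial\Omega$, with $\zeta=0$ and $\partial_\nu\zeta=p/\gamma$ on the interfaces. Then $\cB\zeta=p$, so $\cG(f,p,0)=\zeta+\cG(f+\Delta\zeta,0,0)$, and Step 1 applies.

\textbf{Step 3.} \emph{Let $\psi=(\psi_1,\psi_2)$ be Lipschitz, with $\psi(0)=0$ and $T\psi(0)=0$. Then $c[U]=0$ for every local solution $U$ near the origin with data $T\psi$.}

Let $\chi_t(x)=\chi_1(x/t)$, where $\chi_1\in C_c^\infty(\bR^n)$ equals $1$ near the origin. The solution $U$ is already normalized. By Lemma \ref{lem:reg}(i), its traces are $C^{2\beta}$ near the origin and vanish there. So $\chi_tU\to0$ in $C^\beta$ on both interfaces as $t\to0$, and likewise $\chi_t\psi\to0$. The two functions $(1-\chi_t)\psi_i$ are the traces of a single Lipschitz function with compact support in $\Omega\setminus\{0\}$. Mollifying it, we find $\psi^t\in C_c^\infty(\Omega\setminus\{0\})$ whose traces tend to $\psi$ in $C^\beta$.

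Set $U^t=\chi_tU+\psi^t$. Then $U^t=U$ near the origin, and the traces of $U^t$ tend to $\psi$ in $C^\beta$. Since $U$ is $C^{2,\beta}$ away from the origin, the functions
\[
f^t=-\Delta U^t,\qquad p^t=U^t+\gamma\partial_\nu U^t-T\psi
\]
are bounded and $C^{1,\beta}$ respectively. Both vanish near the origin. Moreover,
\[
U^t=\cG(f^t,p^t,0)+\cG\big(0,T(\psi-U^t),0\big).
\]
By Step 2, \eqref{eq:cbound}, and Lemma \ref{lem:T},
\[
|c[U]|=|c[U^t]|\le C|\theta|\,\|T(\psi-U^t)\|_{C^{1,\beta}}\le C|\theta|\,\|\psi-U^t\|_{C^\beta}\to0.
\]

\textbf{Step 4.} Apply Step 3 with $\psi=0$ and $U=U_j$, $j\in I$. Since $c_i[U_j]=\delta_{ij}$ for all $i\in J$, we get $\theta_j=0$ for $j\in I$. This finishes the proof if $J'=I$.

Otherwise suppose, say, that $k_1<\infty$, and let $j\in I_*$. Take
\[
\psi_1=x_j-k_1\gamma_1\nu_j,\qquad \psi_2=0.
\]
Then $T\psi=(x_j,0)$, and both $\psi$ and $T\psi$ vanish at the origin. Let $U=\mathcal R(T\psi,0)$, in the notation of the proof of Lemma \ref{lem:solve}. For this solution $\xi=e_j/\gamma_1(0)$. As $\theta_i=0$ for $i\in I$, Step 3 gives
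\[
0=c[U]=\frac{\theta_j}{m_j\gamma_1(0)}.
\]
Hence $\theta=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:thr}]
By Lemma \ref{lem:spec}(iii), $\gamma_*<1/\mu_j$ and $\alpha_0<\alpha_j$ for all $j\ge1$. If $\bar\gamma\le\gamma_*$, then $\alpha_0\ge1$, so $J=\emptyset$ and $\Lambda=\|\varphi\|$. If $\bar\gamma>\gamma_*$, then $0\in I$ and $\Lambda(t)\le C\|\varphi\|t^{\alpha_0-1}$. This gives the upper bounds. In the second case, Theorem \ref{thm:main}(i) shows that
\[
\nabla u_\ve=c_0(\varphi)\,\ve^{\frac{\alpha_0-1}2}\big(\nabla W_0(x'/\sqrt\ve),0\big)+o\big(\ve^{\frac{\alpha_0-1}2}\big)
\]
uniformly in $\Omega_{R_0/2}$, which gives the limit. Finally, $W_0$ is not constant, and $c_0\ne0$ by Theorem \ref{thm:opt}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
Let $\varphi^*$ be the reflection of $\varphi$ in $x_j$. The corresponding touching solution is the reflection of $u_0$. By the parities in Lemma \ref{lem:U} and the uniqueness in Proposition \ref{prop:exp}, $c_i(\varphi^*)=c_i(\varphi)$ for $i\in J\setminus\{j\}$, and $c_j(\varphi^*)=-c_j(\varphi)$ if $j\in J$. For odd $\varphi$, only $c_j(\varphi)$ can therefore be nonzero. The bounds follow from Theorem \ref{thm:main}(ii) and \eqref{eq:signs}. If $j\in J'$, Theorem \ref{thm:opt} provides a datum with $c_j\ne0$. Its odd part has the same $c_j$, and \eqref{eq:two} applies.
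\end{proof}

\appendix

\section{The eigenvalue problem on the sphere}\label{sec:app}

The operator $\cA$ commutes with the coordinate reflections, so it preserves each of the $2^d$ parity classes. Let $d\ge2$. The eigenvalue $\lambda_0$ is simple, and we take $\phi_0>0$. For $j\ge1$, $\lambda_j$ is the first Dirichlet eigenvalue on the hemisphere $\{y_j>0\}$, where we take $\phi_j>0$. By simplicity, $\phi_0$ is even in every variable, and $\phi_j$ is odd in $y_j$ and even in the others. For $d=1$, $\phi_0$ and $\phi_1$ are the even and odd functions on $\{\pm1\}$.

\begin{lemma}\label{lem:spec}
\begin{itemize}
\item[(i)] Every eigenfunction of $\cA$ with eigenvalue $\lambda\le n$ is a linear combination of those $\phi_j$ with $\lambda_j=\lambda$.
\item[(ii)] The relations \eqref{eq:signs} and \eqref{eq:gbounds} hold.
\item[(iii)] If $n\ge3$, then $\alpha_0<\alpha_j$ and $\gamma_*<1/\mu_j$ for $1\le j\le d$.
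\end{itemize}
\end{lemma}

\begin{proof}
Note that $\alpha_j-1$ has the sign of $\lambda_j-n$. If $d=1$, then $\lambda_0=\lambda_1=\kappa/\mu_1$ and $\gamma_*=1/\mu_1$, and everything is immediate. Let $d\ge2$.

(i) Put $s=\sqrt q$. The function $\sqrt Q$ is convex and homogeneous of degree one. Hence $\Delta_\bS s+(d-1)s=\Delta\sqrt Q\ge0$ on $\bS$. For $\psi=s\phi$, integration by parts gives
\[
\int_\bS q|\nabla_\bS\phi|^2=\int_\bS\Big(|\nabla_\bS\psi|^2+\frac{\Delta_\bS s}s\psi^2\Big)\ge\int_\bS\big(|\nabla_\bS\psi|^2-(d-1)\psi^2\big).
\]
If $\psi$ is orthogonal to $1,y_1,\dots,y_d$, then $\int|\nabla_\bS\psi|^2\ge2d\int\psi^2$, so the right-hand side is at least $n\int q\phi^2$. Since $\kappa>0$, the Rayleigh quotient of $\cA$ at $\phi$ then exceeds $n$. Multiplication by $s$ preserves parities. The orthogonality therefore imposes one linear condition in the parity class of each $\phi_j$, and none in the other classes. By the min-max principle, the class of $\phi_j$ contains at most one eigenvalue $\le n$, counted with multiplicity, and the other classes contain none.

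(ii) The numbers $\lambda_0-n$ and $\kappa-2/\gamma_*$ are the minima of the same form
\[
\int_\bS\big(q|\nabla_\bS\phi|^2-nq\phi^2+\kappa\phi^2\big)
\]
under the constraints $\int q\phi^2=1$ and $\int\phi^2=1$ respectively. So they have the same sign. If $v$ is homogeneous of degree one, then
\begin{equation}\label{eq:hom}
\dv(Q\nabla v)=\dv_\bS(q\nabla_\bS v)+nqv\quad\text{on }\bS.
\end{equation}
Take $v=y_j$, for which the left-hand side is $2\mu_jy_j$, and integrate against $\phi_j$. We get
\[
(\lambda_j-n)\int_\bS qy_j\phi_j=(\kappa-2\mu_j)\int_\bS y_j\phi_j.
\]
Both integrals are positive, so \eqref{eq:signs} holds.

Next take $v=\sqrt Q$ in \eqref{eq:hom}. This gives
\[
\dv_\bS(q\nabla_\bS s)+nqs=\Big(\sum_j\mu_j+\frac{\sum_j\mu_j^2y_j^2}{q}\Big)s.
\]
Using $\phi=s$ in \eqref{eq:gstar} yields the lower bound in \eqref{eq:gbounds}. Integrating the identity against a positive maximizer of \eqref{eq:gstar} yields the upper bound, because $\sum\mu_j^2y_j^2\le q\max_j\mu_j$.

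(iii) The simplicity of $\lambda_0$ gives $\lambda_0<\lambda_j$. In particular, for $\kappa=2\mu_j$ we have $\lambda_0<\lambda_j=n$. Since $\gamma_*$ does not depend on $\kappa$, \eqref{eq:signs} gives $1/\mu_j>\gamma_*$.
\end{proof}

\end{document}
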